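\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{example}{Example}[section]

\title{Sparse Lattices and Codes at Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large rank free energy of lattices built from Reed-Muller codes, over every prime field and at every genus. The answer is a maximum over the subspaces of the alphabet, and follows from a limit formula for weight enumerators with arbitrary completely positive weights. Its binary genus one case is the $\theta_3$-sparseness found by Keller and Roberts. Letting the prime grow, we obtain explicit even self-dual lattices whose free energy is the smallest possible at every genus. We also obtain two explicit families of sparse Narain CFTs. For the first we find the free energy on the entire Siegel upper half space. The second has its Hawking-Page transition at $\beta_L\beta_R=4\pi^2$ for all angular potentials.
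\end{abstract}

\tableofcontents

\section{Introduction}

A two-dimensional CFT can reproduce the thermodynamics of gravity on AdS${}_3$ only if it has few light states. A Hagedorn bound on the light spectrum forces the free energy to show the Hawking-Page transition and nothing else \cite{HKS}. With an angular potential, gravity places this transition on the curve $\beta_L\beta_R=4\pi^2$ \cite{HKS,DPQ}. At higher genus the Hagedorn bound no longer suffices, and new phases can appear \cite{BKZ}.

Lattice CFTs have too many oscillator states to obey such a bound. Dymarsky and Shapere \cite{DS} therefore imposed it on the theta function alone. The ensemble averages of \cite{ACHT,MW} pass this test. An average does not tell us whether a given lattice passes it, however, and they knew of no explicit example.

Keller and Roberts \cite{KR} approached the question through codes. They call a family of lattices of rank $n$ sparse if $\frac1n\log\Theta(iy)\to0$ for all $y>1$. The Construction A lattice of a binary code contains $\sqrt2\,\Z^n$, so for it the limit is at least $\log\theta_3$. Their main result is that equality holds for the self-dual Reed-Muller codes, and more generally for doubly transitive self-dual binary codes. They call this $\theta_3$-sparseness. They leave the construction of sparse lattices and Narain theories open, and do not treat higher genus.

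Their proof uses Samorodnitsky's bound on weight distributions \cite{Sam}, which has been extended to all finite fields in \cite{AHO}. These bounds concern the Hamming weight. This is enough over $\F_2$ and $\F_3$ at genus one, where there is only one non-zero symbol up to sign. To remove the $\theta_3$ term we need $\F_p$ with $p$ large, and at genus $g$ the alphabet becomes $\F_p^g$ \cite{HKM}. The theta function is then a complete weight enumerator with many different weights. At higher genus, the closest bound we know of compares the lattices of binary self-dual codes with $\Z^n$ \cite{SDS}, which is not sparse.

In this article we compute the exponential growth rate of these complete weight enumerators exactly, with an explicit error term (Theorem~\ref{thm:code}). The result applies to Reed-Muller codes of any rate over any prime field. It gives the free energy of their lattices at every genus and every temperature (Proposition~\ref{prop:fixed}). When $p$ grows, the $\theta_3$ term disappears and the lattices become sparse at all genera at once (Theorem~\ref{thm:sparse}). From them we construct even self-dual lattices with the same property, and two families of Narain theories (Propositions~\ref{prop:E8}--\ref{prop:rot}).

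Several ingredients of the proof are borrowed. The comparison with the erasure channel, one coordinate at a time, follows \cite{Sam,AHO}, and we treat that channel by the area theorem as in \cite{Kud}. The idea of restricting a Reed-Muller code to subspaces in order to bound a variance is due to Reeves and Pfister \cite{RP,RP2}; see also \cite{AS}. Controlling an overlap by a small perturbation is standard for spin glasses \cite{Tal}, and splitting a pair of Gaussians about their midpoint is the starting point of \cite{RS}. The variance arguments for Reed-Muller codes need independent noise, which a theta function does not come with. Our new step is to produce such noise from a pair of codewords. A reflection exchanging the pair then forces the influence of the code on a single coordinate to be close to a mixture of subspaces. For such mixtures the comparison with erasures loses nothing.

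Two limitations should be kept in mind. First, sparseness is always meant for the free energy, as in \cite{KR}. Our lattices do not satisfy the stronger condition $\log\Theta=O(1)$ of \cite{DS}. Second, we use a splitting property of Reed-Muller codes, and make no claim about general doubly transitive codes.

\section{Sparse lattices}

\subsection{Sparseness conditions}

For a Euclidean lattice $L$ we write $\Theta(L)=\sum_{x\in L}e^{-\pi|x|^2}$, and $\vol L$ for its covolume in its real span, with $\vol 0=1$. If $M$ is $\Z^g$ with Gram matrix $Y$, then
\be
\Theta(M\otimes L)=\sum_{x_1,\ldots,x_g\in L}e^{-\pi\sum_{a,b}Y_{ab}\,x_a\cdot x_b}
\ee
is the genus $g$ theta series of $L$ at the period matrix $iY$.

Poisson summation gives $\Theta(L)=\Theta(L^*)/\vol L\geq1/\vol L$. Let us apply this to $M'\otimes L$, where $M'$ is a sublattice of $M$ of any rank. For $L$ of rank $n$ and covolume one we find
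\be\label{Phi}
\frac1n\log\Theta(M\otimes L)\ \geq\ \Phi(M):=\max_{M'\subset M}\,(-\log\vol M')\ .
\ee
The maximum exists because only finitely many sublattices have covolume below a given bound. The choice $M'=0$ is the vacuum contribution.

\begin{defn}
A family of lattices $L$ of rank $n\to\infty$ with $\frac1n\log\vol L\to0$ is \emph{sparse at genus $g$} if $\frac1n\log\Theta(M\otimes L)\to\Phi(M)$ for every $M$ of rank $g$.
\end{defn}

A sparse family thus has the least free energy that (\ref{Phi}) allows. For $g=1$ we have $\Phi=\max(0,-\frac12\log y)$, and we recover the condition of \cite{KR}.

\subsection{Properties of $\Phi$}

For a primitive sublattice $M'\subset M$, let $M/M'$ be the projection of $M$ orthogonal to $M'$. By Poisson summation a translate of $M'$ has at most the Gaussian mass of $M'$, so that
\be\label{exact}
\Theta(M)\leq\Theta(M')\,\Theta(M/M')\ .
\ee
We will need two standard facts.

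\begin{lem}\label{lem:Phi}
Let $M$ have rank $d$.
\begin{enumerate}
\item $\Theta(M)\leq\kappa_d\,e^{\Phi(M)}$, where $\kappa_d$ depends only on $d$.
\item The maximum in (\ref{Phi}) is attained at a primitive sublattice that is invariant under all isometries of $M$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a Korkine-Zolotarev basis. Its Gram-Schmidt lengths satisfy $b_{i+1}\geq\frac{\sqrt3}2b_i$, and (\ref{exact}) gives $\Theta(M)\leq\prod_i(1+1/b_i)$. Let $k$ be the last index with $b_k<1$, or $k=0$ if there is none. Then $b_i\leq(2/\sqrt3)^d$ for $i\leq k$, and $b_i\geq1$ for $i>k$. The product is therefore at most $\kappa_d/(b_1\cdots b_k)$, and $b_1\cdots b_k$ is the covolume of a sublattice.

For the second claim we use $\vol(M_1\cap M_2)\vol(M_1+M_2)\leq\vol M_1\vol M_2$ for primitive $M_1,M_2$ \cite{Gra}. Maximizers are primitive, so the intersection of two maximizers is a maximizer. Hence there is a unique smallest one, and it is invariant.
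\end{proof}

\section{Lattices from codes}

\subsection{Construction A}

Let $p$ be prime, and let $C\subset\F_p^n$ be a linear code of rate $R=\dim C/n$. Its Construction A lattice is
\be
L_C=p^{-1/2}\{x\in\Z^n: x\bmod p\in C\}\ .
\ee
It satisfies $L_C^*=L_{C^\perp}$ and $\vol L_C=p^{n(1/2-R)}$.

Let $A$ be a finite vector space over $\F_p$ with $N$ elements, and put $C_A=C\otimes A\subset A^n$. For functions $w_1,\ldots,w_n$ on $A$ we define the weight enumerator
\be
W_C(w_1,\ldots,w_n)=\sum_{c\in C_A}\prod_{j=1}^nw_j(c_j)\ ,
\ee
and we write $W_C(w)$ if all $w_j$ equal $w$. Sorting vectors by their residues gives
\be\label{thetaW}
\Theta(M\otimes L_C)=W_C(w_M)\ ,\qquad A=M/pM\ ,\qquad w_M(a)=\sum_{x\in a}e^{-\pi|x|^2/p}\ .
\ee

\begin{defn}
A non-zero function $w$ on $A$ is \emph{completely positive} if there is a finite measure $\lambda$ on the functions $v:A\to[0,\infty)$ such that
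\be\label{cp}
w(a-b)=\int v(a)v(b)\,\lambda(dv)\qquad\textrm{for all }a,b\in A\ .
\ee
\end{defn}

Such a $w$ is even. By averaging, we can and will take $\lambda$ invariant under all the maps $v\mapsto v(z\pm\,\cdot\,)$ with $z\in A$. The constant function $1$ and the indicator $\delta$ of $0$ are completely positive, and so are positive combinations of completely positive functions.

\begin{example}\label{ex:gauss}
The weight $w_M$ is completely positive. For $z$ in the torus $(M\otimes\R)/pM$, put $v_z(a)=\sum_{x\in a}e^{-2\pi|x-z|^2/p}$. Unfolding the integral and using $|z|^2+|x-z|^2=2|z-x/2|^2+|x|^2/2$ gives $\int v_z(a)v_z(b)\,dz=(p/4)^{d/2}w_M(a-b)$, where $d$ is the rank of $M$.
\end{example}

A completely positive function has a non-negative Fourier transform. For such weights, Poisson summation shows that for every subgroup $B\subset A^n$ and every $z\in A^n$,
\be\label{coset}
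\sum_{c\in z+B}\prod_jw_j(c_j)\leq\sum_{c\in B}\prod_jw_j(c_j)\ .
\ee
In particular $w(a)\leq w(0)$.

We define the \emph{message} at coordinate $j$ as the probability distribution
\be
\xi_j(a)\ \propto\sum_{c\in C_A,\ c_j=a}\ \prod_{i\neq j}w_i(c_i)\ .
\ee
It does not depend on $w_j$. Replacing $w_j$ by $w_j'$ multiplies $W_C$ by $\langle\xi_j,w_j'\rangle/\langle\xi_j,w_j\rangle$, where $\langle\xi,w\rangle=\sum_a\xi(a)w(a)$. By (\ref{coset}) the message is largest at $0$, so $\xi_j(0)\geq1/N$.

\subsection{Limit of the weight enumerator}

Given a partition $\cV$ of the coordinates, let $C^\cV\supset C$ be the direct sum of the projections of $C$ to the blocks of $\cV$.

\begin{defn}
$C$ is \emph{$\epsilon$-split} if there is a random partition $\cV$ with two properties. Any two distinct coordinates lie in different blocks with probability at least $1/2$, and $\dim C^\cV\leq\dim C+\epsilon n$ always holds.
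\end{defn}

As usual, $C$ is transitive if its permutation automorphisms act transitively on the coordinates. We write $w(H)=\sum_{a\in H}w(a)$. All constants implied by $O(\cdot)$ are absolute.

\begin{thm}\label{thm:code}
Let $C$ be a transitive $\epsilon$-split code of rate $R$, with $0<\epsilon\leq1$, and let $w$ be completely positive. Then
\be\label{main}
\frac1n\log W_C(w)=\max_{H\subset A}\Big(\log w(H)-(1-R)\log|H|\Big)+O(N^5\epsilon^{1/7})\ ,
\ee
where $H$ runs over the subspaces of $A$.
\end{thm}

The error does not depend on $w$, so the estimate also holds at phase transitions. The rest of this section is devoted to the proof. We first treat erasures, then find the shape of the messages, and finally interpolate.

\subsection{Erasures}

Let us begin with the consequence of splitting that underlies the arguments of \cite{RP}.

\begin{lem}\label{lem:ES}
Let $f$ be a bounded vector-valued function of independent random variables $z_1,\ldots,z_n$, and fix $j$. For each value of the random partition $\cV$, let $f^\cV$ depend only on the variables in the block of $j$. Then
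\be
\E\|f-\E[f|z_j]\|_2^2\leq2\,\E_\cV\,\E\|f-f^\cV\|_2^2\ .
\ee
\end{lem}
\begin{proof}
Use the orthogonal Efron-Stein decomposition $f=\sum_Sf_S$ over subsets $S$ of the coordinates \cite{ES}. If $V$ is the block of $j$, then $\E\|f-f^\cV\|_2^2\geq\sum_{S\not\subset V}\E\|f_S\|_2^2$. Every $S\not\subset\{j\}$ satisfies $S\not\subset V$ with probability at least $1/2$. The left hand side of the claim equals $\sum_{S\not\subset\{j\}}\E\|f_S\|_2^2$.
\end{proof}

Let $C(T)$ be the subcode of words supported in the set $T$.

\begin{lem}\label{lem:erasure}
Let $C$ be as in Theorem~\ref{thm:code}. If $T$ contains each coordinate independently with probability $1-R$, then $\E\dim C(T)\leq4\epsilon n$.
\end{lem}
\begin{proof}
Let $T$ have density $t$, and put $f_j=\dim C(T\cup\{j\})-\dim C(T\setminus\{j\})$. This is the indicator that some word supported in $T\cup\{j\}$ is non-zero at $j$. By transitivity $h(t)=\E f_j$ does not depend on $j$. It is non-decreasing, and $\frac d{dt}\E\dim C(T)=nh(t)$. In particular $\int_0^1h=R$.

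The corresponding indicator $f_j^\cV$ for $C^\cV$ depends only on the block of $j$. It satisfies $f_j^\cV\geq f_j$ and
\be
\int_0^1\sum_j\E(f_j^\cV-f_j)\,dt=\dim C^\cV-\dim C\leq\epsilon n\ .
\ee
Since $f_j$ does not depend on whether $j\in T$, Lemma~\ref{lem:ES} gives $\int_0^1h(1-h)\leq2\epsilon$. Finally,
\be
\frac1n\E\dim C(T)\Big|_{t=1-R}=\int_0^{1-R}h=\int_{1-R}^1(1-h)\ .
\ee
If $h(1-R)\leq1/2$, the first integral is at most $2\int_0^1h(1-h)$. Otherwise the second one is.
\end{proof}

\subsection{Messages}

Let $U_H$ be the uniform distribution on the subspace $H$. For a distribution $\xi$ on $A$, let $\eta(\xi)$ be its $\ell^1$ distance from the convex hull of all the $U_H$. The function $\eta$ is convex. We want to show that it is small on most messages.

For a distribution $P$, let $D(P)$ be the law of the difference of two independent samples from $P$. We also define
\be
\omega(P)=\sum_{a,b}P(a)P(b)\,\|P-P(a+b-\,\cdot\,)\|_1\ .
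\ee
This measures how much $P$ changes under the reflection that exchanges two of its samples.

\begin{lem}\label{lem:group}
$\eta(D(P))\leq16N^3\omega(P)$.
\end{lem}
\begin{proof}
Both sides are invariant under translations of $P$, so we can assume that the maximum $\rho\geq1/N$ of $P$ is attained at $0$. Write $\omega=\omega(P)$. Since $\eta\leq2$, we can assume $\omega<\rho^3/8$. Keeping only the terms with $a=0$ gives
\be\label{azero}
\sum_bP(b)\,\|P-P(b-\,\cdot\,)\|_1\leq\omega/\rho\ .
\ee
Put $H=\{b:P(b)>\rho/2\}$. Evaluating the norm at the point $0$ gives $\sum_bP(b)(\rho-P(b))\leq\omega/\rho$, and hence $\|P-\rho1_H\|_1\leq2\omega/\rho^2$. For $b\in H$, (\ref{azero}) also gives $\|P-P(b-\,\cdot\,)\|_1\leq2\omega/\rho^2$. For $b,b'\in H$ it follows that
\be
P(b-b')\geq P(b')-2\omega/\rho^2\geq\rho-4\omega/\rho^2>\rho/2\ .
\ee
Thus $H$ is a subgroup, and therefore a subspace. Normalizing gives $\|P-U_H\|_1\leq4N^2\omega$, and so $\|D(P)-U_H\|_1\leq8N^2\omega$.
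\end{proof}

\begin{prop}\label{prop:msg}
Let $C$ be $\epsilon$-split, let $u_1,\ldots,u_n$ be completely positive with $u_j(0)\leq1$, and let $0<\gamma\leq1$. The messages for the weights $w_j=(u_j+\gamma)e^{t\delta}$ satisfy
\be
\frac1\gamma\int_0^\gamma\frac1n\sum_j\eta(\xi_j)\,dt=O\big(N^4\epsilon^{1/4}\gamma^{-3/4}\big)\ .
\ee
\end{prop}
\begin{proof}
For $t\in[0,\gamma]$ the weight $w_j$ is the sum of $u_j$, the constant $\gamma$, and a non-negative multiple of $\delta$. It therefore has a representation (\ref{cp}) by an invariant measure $\lambda_j$ that gives mass at least $\gamma$ to the constant function $1$. Consider the probability measure $\mu$ on triples $(c,c',v)$, with $c,c'\in C_A$ and $v=(v_1,\ldots,v_n)$, that is proportional to
\be\label{mu}
\prod_jv_j(c_j)\,v_j(c_j')\,\lambda_j(dv_j)\ .
\ee
The total mass of (\ref{mu}) is $|C_A|\,W_C$, and $\mu$ has three properties that we can read off.
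\begin{itemize}
\item The difference $c-c'$ has law proportional to $\prod_jw_j(c_j-c'_j)$ on $C_A$.
\item Given $c$ and $c'$, the $v_j$ are independent.
\item Given $v$, the words $c$ and $c'$ are independent, each with law proportional to $\prod_jv_j(c_j)$ on $C_A$. We call the $j$-th marginal of this law $P_j$.
\end{itemize}
Let $S_j$ be the event $v_j=1$. It has probability at least $\gamma/w_j(0)\geq\gamma/6$, and conditioned on it $c_j-c_j'$ has law $\xi_j$. Thus
\be\label{xiP}
\xi_j=\E[D(P_j)\,|\,S_j]\ .
\ee
We now proceed in three steps.

\begin{enumerate}
\item \emph{$P_j$ barely changes when the code is split.} Fix $\cV$, and define $\mu^\cV$ and $P_j^\cV$ in the same way from $C^\cV$. Since $C^\cV$ is a direct sum, $P_j^\cV$ depends only on the $v_i$ in the block of $j$.

Put $\epsilon'=\epsilon\log N$. The index of $C_A$ in $C_A^\cV$ is at most $e^{\epsilon'n}$, so (\ref{coset}) gives $W_{C^\cV}\leq e^{\epsilon'n}W_C$. Comparing total masses, we find $\mu\leq e^{2\epsilon'n}\mu^\cV$.

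Let $\nu_0=\mu$. Define $\nu_1$ by drawing from $\mu$ and then resampling $c'$ from its conditional law under $\mu^\cV$ given $v$. Define $\nu_2$ by resampling both words in this way. Resampling preserves $\mu^\cV$, so all three measures are bounded by $e^{2\epsilon'n}\mu^\cV$. For the overlap $Q=\frac1n\#\{j:c_j=c_j'\}$ we have
\be\label{overlap}
\E_{\nu_0}Q-2\,\E_{\nu_1}Q+\E_{\nu_2}Q=\frac1n\sum_j\E_\mu\|P_j-P_j^\cV\|_2^2\ .
\ee
Let $\psi(t)=\frac1n\log W_{C^\cV}$. This is defined for all real $t$, and $0\leq\psi'\leq1$. Under $\mu^\cV$ the mean of $e^{\pm hnQ}$ is $e^{n(\psi(t\pm h)-\psi(t))}$. For $h>0$, Jensen's inequality thus gives
\be
\pm h\,\E_{\nu_i}Q\leq2\epsilon'+\psi(t\pm h)-\psi(t)\ .
\ee
It follows that (\ref{overlap}) is at most
\be
\frac{8\epsilon'}h+\frac2h\big(\psi(t+h)+\psi(t-h)-2\psi(t)\big)\ .
\ee
The integral of the second difference over $t\in[0,\gamma]$ telescopes, and is at most $h^2$. With $h=2\sqrt{\epsilon'\gamma}$, the average of (\ref{overlap}) over $t$ is therefore at most $8\sqrt{\epsilon'/\gamma}$.

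\item \emph{$P_j$ is almost determined by $c$, $c'$ and $v_j$.} Put $G_j=\E[P_j|c,c',v_j]$ and $\Delta_j=\E\|P_j-G_j\|_2^2$. Since the $v_i$ are independent given $c,c'$, we can apply Lemma~\ref{lem:ES} conditionally, with $f=P_j$ and $f^\cV=P_j^\cV$. Step 1 then gives
\be\label{Delta}
\frac1\gamma\int_0^\gamma\frac1n\sum_j\Delta_j\,dt\leq16\sqrt{\epsilon'/\gamma}\ .
\ee

\item \emph{$P_j$ is almost symmetric.} Keep $c,c'$ fixed, and replace every $v_i$ by $v_i(c_i+c_i'-\,\cdot\,)$. This map exchanges the two factors $v_i(c_i)$ and $v_i(c'_i)$ in (\ref{mu}) and preserves $\lambda_i$, so it preserves $\mu$. Because $x\mapsto c+c'-x$ is a bijection of $C_A$, it turns $P_j$ into $\tilde P_j=P_j(c_j+c_j'-\,\cdot\,)$. It also preserves the event $S_j$, and on this event it leaves $c,c',v_j$, and hence $G_j$, unchanged. By the triangle inequality,
\be
\E\big[1_{S_j}\|P_j-\tilde P_j\|_2^2\big]\leq4\Delta_j\ .
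\ee
Given $v$, the mean of $\|P_j-\tilde P_j\|_1$ is exactly $\omega(P_j)$. Cauchy-Schwarz therefore gives $\E[\omega(P_j)|S_j]\leq(24N\Delta_j/\gamma)^{1/2}$.
\end{enumerate}

By (\ref{xiP}), convexity of $\eta$ and Lemma~\ref{lem:group}, we conclude that $\eta(\xi_j)\leq16N^3(24N\Delta_j/\gamma)^{1/2}$. The claim follows from (\ref{Delta}) and concavity of the square root.
\end{proof}

\subsection{Interpolation}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:code}]
The subgroup $C\otimes H$ has $|H|^{(1-R)n}$ cosets in $H^n$, and their weights add up to $w(H)^n$. By (\ref{coset}) we have $W_C(w)\geq w(H)^n|H|^{-(1-R)n}$, which is the lower bound.

For the upper bound, rescale $w$ so that the maximum in (\ref{main}) is zero. Then $w\leq1$, and for every subspace $H$,
\be
\langle U_H,w\rangle\leq|H|^{-R}=U_H(0)^R\ .
\ee
Since $x^R$ is concave, $\langle\xi,w\rangle\leq\xi(0)^R$ holds for all mixtures $\xi$ of the $U_H$. For any distribution with $\xi(0)\geq1/N$ it follows that
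\be\label{onesite}
\langle\xi,w\rangle+\gamma\leq\big(\xi(0)+\eta(\xi)\big)^R+\eta(\xi)+\gamma\leq\xi(0)^R\big(1+2N\eta(\xi)+N\gamma\big)\ .
\ee

For $s\in[0,1]$, choose the $u_j$ independently to be $w$, $\delta$ or $1$, with probabilities $1-s$, $sR$ and $s(1-R)$ respectively. Put $w_j=(u_j+\gamma)e^{t\delta}$ with $t\in[0,\gamma]$, and define
\be
\phi_t(s)=\frac1n\,\E\log W_C(w_1,\ldots,w_n)\ .
\ee
Clearly $\phi_t(0)\geq\frac1n\log W_C(w)$.

At $s=1$, let us replace the $w_j$ by the $u_j$ one at a time. Each replacement lowers $W_C$ by a factor of at most $e^\gamma(1+N\gamma)$, because $\langle\xi_j,u_j\rangle\geq\xi_j(0)\geq1/N$. We end up with $N^{\dim C(T)}$, where $T=\{j:u_j=1\}$. Lemma~\ref{lem:erasure} thus gives
\be
\phi_t(1)\leq4\epsilon\log N+\gamma+N\gamma\ .
\ee

To connect the two ends, we differentiate the law of each $u_j$ in turn. Using $1\leq e^{t\delta}\leq e^\gamma$ and then (\ref{onesite}), we get
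\be
\begin{split}
\phi_t'(s)&\geq\frac1n\sum_j\E\Big[R\log\xi_j(0)-\log\big(\langle\xi_j,w\rangle+\gamma\big)\Big]-\gamma\\
&\geq-\frac{2N}n\sum_j\E\,\eta(\xi_j)-N\gamma-\gamma\ .
\end{split}
\ee
We integrate this over $s$ and average over $t$. Proposition~\ref{prop:msg} holds for every choice of the $u_j$, so
\be
\frac1n\log W_C(w)\leq O\big(\epsilon\log N+N\gamma+N^5\epsilon^{1/4}\gamma^{-3/4}\big)\ .
\ee
Taking $\gamma=\epsilon^{1/7}$ completes the proof.
\end{proof}

\section{Reed-Muller code lattices}

\subsection{Reed-Muller codes}

The code $RM_p(r,m)$ has length $n=p^m$, and consists of the functions on $\F_p^m$ given by polynomials of degree at most $r$. It is transitive, and its dual is $RM_p(m(p-1)-r-1,m)$ \cite{DGM}. The monomials with all exponents below $p$ form a basis. Its rate is therefore $\Pr(\Sigma_m\leq r)$, where $\Sigma_m$ is a sum of $m$ independent variables that are uniform on $\{0,\ldots,p-1\}$.

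\begin{lem}\label{lem:RM}
$RM_p(r,m)$ is $O(m^{-1/2})$-split, uniformly in $p$ and $r$.
\end{lem}
\begin{proof}
Let $\cV$ consist of the level sets of a uniformly random linear form. Two distinct points are separated with probability $1-1/p\geq1/2$. If the form vanishes then $C^\cV=C$. Otherwise the projection to each block is $RM_p(r,m-1)$, and the rate increases by
\be
\Pr(\Sigma_{m-1}\leq r)-\Pr(\Sigma_m\leq r)\leq\Pr(r-p<\Sigma_{m-1}\leq r)\ .
\ee
Each summand has standard deviation of order $p$, and its normalized third moment is bounded uniformly in $p$. The Berry-Esseen theorem then bounds the right hand side by $O(m^{-1/2})$.
\end{proof}

From now on we take $C=RM_p(r,m)$ with $r=\lfloor(m(p-1)-1)/2\rfloor$, and write $L_{p,m}=L_C$. Then $C\subset C^\perp$, and by Berry-Esseen both codes have rate $\frac12+O(m^{-1/2})$. For $p=2$ and odd $m$ the two codes coincide, and $L_{2,m}$ is the lattice studied in \cite{KR}.

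\subsection{$\theta_3$-sparseness and its higher genus version}

Let us first keep $p$ fixed. For a Euclidean lattice $M$ we define
\be
F_p(M)=\max_{pM\subset K\subset M}\Big(\log\Theta(K/\sqrt p)-\frac12\log[K:pM]\Big)\ ,
\ee
where $K$ runs over the intermediate lattices.

\begin{prop}\label{prop:fixed}
Let $L$ be $L_{p,m}$ or its dual. For every $M$ of rank $d$,
\be
\frac1n\log\Theta(M\otimes L)=F_p(M)+O\big(p^{5d}m^{-1/14}\big)\ .
\ee
\end{prop}
\begin{proof}
By (\ref{thetaW}), Example~\ref{ex:gauss} and Lemma~\ref{lem:RM}, we can apply Theorem~\ref{thm:code} with $N=p^d$. For $H=K/pM$ we have $w_M(H)=\Theta(K/\sqrt p)$. Replacing $R$ by $1/2$ costs $O(m^{-1/2}\log N)$.
\end{proof}

\begin{example}
At genus one, put $\vartheta(y)=\sum_ke^{-\pi yk^2}$. Then
\be
F_p=\max\Big(\log\vartheta(py),\ \log\vartheta(y/p)-\tfrac12\log p\Big)\ .
\ee
The two terms agree at $y=1$ by Poisson summation. The Gaussian mass of a translate of a lattice, relative to that of the lattice, does not increase under dilation \cite{RS}. Hence $\vartheta(y/p)/\vartheta(py)$ is non-increasing, and the limit for $y>1$ is $\log\vartheta(py)$. This is just the contribution of the sublattice $\sqrt p\,\Z^n$. For $p=2$ we recover the $\theta_3$-sparseness of \cite{KR}, and we see that it holds for every prime.
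\end{example}

\begin{example}
For the binary lattices at genus two, write $w_0=w_M(0)$, and let $w_1,w_2,w_3$ be the other three values of $w_M$. There are five subspaces, and
\be
F_2=\log\max\Big(w_0,\ \max_{i=1,2,3}\frac{w_0+w_i}{\sqrt2},\ \frac{w_0+w_1+w_2+w_3}2\Big)\ .
\ee
\end{example}

\subsection{Sparse lattices}

Next we let $p$ grow.

\begin{lem}\label{lem:largep}
For every $M$, $F_p(M)\to\Phi(M)$ as $p\to\infty$.
\end{lem}
\begin{proof}
Let $M'$ be primitive of rank $k$. Then $K=M'+pM$ has $[K:pM]=p^k$, and
\be
\Theta(K/\sqrt p)\geq\Theta(M'/\sqrt p)\geq p^{k/2}/\vol M'\ .
\ee
This shows that $F_p\geq\Phi\geq0$.

Conversely, let $K$ attain the maximum in $F_p$, and write $[K:pM]=p^k$. By Lemma~\ref{lem:Phi} there is a sublattice $K'\subset K$, of some rank $l$, with $\Theta(K/\sqrt p)\leq\kappa_d\,p^{l/2}/\vol K'$. Let $M'$ be the intersection of $M$ with the span of $K'$. Enlarging $K'$, we can assume $K'=K\cap M'$. The group $K'/pM'$ embeds in both $K/pM$ and $M'/pM'$, so its order is $p^{k'}$ with $k'\leq\min(k,l)$. Since $\vol K'=p^{l-k'}\vol M'$, we obtain
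\be
e^{\Phi(M)}\leq e^{F_p(M)}\leq\frac{\kappa_d\,p^{k'-(k+l)/2}}{\vol M'}\leq\kappa_d\,p^{k'-(k+l)/2}\,e^{\Phi(M)}\ .
\ee
For $p>\kappa_d^2$ this forces $k'=k=l$. It follows that $K=M'+pM$ and $\vol M'\leq\kappa_d$. Now (\ref{exact}) and Poisson summation give
\be
e^{F_p(M)}\leq\frac{\Theta(\sqrt p\,M'^*)\ \Theta\big(\sqrt p\,(M/M')\big)}{\vol M'}\ .
\ee
Only finitely many $M'$ have $\vol M'\leq\kappa_d$, and for each of them the numerator tends to $1$.
\end{proof}

For the rest of the article we consider any sequence of odd primes $p$ and integers $m$ with
\be\label{regime}
p\to\infty\ ,\qquad\frac{\log m}{\log p}\to\infty\ .
\ee
For instance, we can take $m=2^p$.

\begin{thm}\label{thm:sparse}
Along (\ref{regime}), the lattices $L_{p,m}$ and their duals are sparse at every genus.
\end{thm}
\begin{proof}
We have $\frac1n\log\vol L_{p,m}=O(m^{-1/2}\log p)\to0$. For every fixed $d$ the error in Proposition~\ref{prop:fixed} tends to zero, and Lemma~\ref{lem:largep} identifies the limit.
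\end{proof}

To obtain CFTs we need even self-dual lattices. Let $\Gamma$ be an even self-dual lattice of rank $d$ and arbitrary signature. Its signature is divisible by $8$, so its determinant is $(-1)^{d/2}$, and $\Gamma/p\Gamma$ is a hyperbolic quadratic space. Pick any totally isotropic subspace $I\subset\Gamma/p\Gamma$ of dimension $d/2$, and define
\be
\Lambda(\Gamma)=p^{-1/2}\big\{x\in\Gamma^n:\ x\bmod p\in(\Gamma/p\Gamma)\otimes C+I\otimes C^\perp\big\}\ .
\ee
The code in this definition is self-orthogonal and has dimension $dn/2$, so $\Lambda(\Gamma)$ is self-dual. It is even because $\Gamma$ is even and $p$ is odd. Moreover,
\be
\Gamma\otimes L_{p,m}\ \subset\ \Lambda(\Gamma)\ \subset\ \Gamma\otimes L_{p,m}^*\ .
\ee
Give $\Gamma$ any positive definite metric, and give $\Lambda(\Gamma)$ the induced one. Applying Theorem~\ref{thm:sparse} to the two outer lattices shows that for every $M$,
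\be\label{Lambda}
\frac1n\log\Theta\big(M\otimes\Lambda(\Gamma)\big)\to\Phi(M\otimes\Gamma)\ .
\ee

\begin{prop}\label{prop:E8}
The even self-dual lattices $\Lambda(E_8)$ of rank $8n$ are sparse at every genus.
\end{prop}
\begin{proof}
The Weyl group of $E_8$ acts absolutely irreducibly. The primitive sublattices of $M\otimes E_8$ that it preserves are therefore of the form $M'\otimes E_8$, with covolume $(\vol M')^8$. Lemma~\ref{lem:Phi} gives $\Phi(M\otimes E_8)=8\Phi(M)$, and the claim follows from (\ref{Lambda}).
\end{proof}

All these lattices contain $\sqrt p\,\Z^n$ or $\sqrt p\,\Gamma^n$, and $p=o(\log n)$ along (\ref{regime}). This is why $\log\Theta$ is $o(n)$ in the vacuum phase but not bounded.

\subsection{Narain theories}

Let us first take the theory of central charge $n$ with winding lattice $L=L_{p,m}$, momentum lattice $L^*$, and no $B$-field. Its theta function at the genus $g$ period matrix $\Omega=X+iY$ is
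\be
\Theta_{\rm Nar}(\Omega)=\sum_{x\in L^g}\ \sum_{k\in(L^*)^g}\exp\sum_{a,b}\Big(-\pi Y_{ab}(k_a\cdot k_b+x_a\cdot x_b)+2\pi iX_{ab}\,k_a\cdot x_b\Big)\ .
\ee
Let $M_\Omega$ be the lattice $\Z^g\oplus\Z^g$ with the norm
\be
|(l,x)|^2=(l+Xx)^TY^{-1}(l+Xx)+x^TYx\ .
\ee

\begin{prop}\label{prop:narain}
For every $g$ and every $\Omega$ in the Siegel upper half space,
\be
\frac1n\log\Big((\det Y)^{n/2}\,\Theta_{\rm Nar}(\Omega)\Big)\to\Phi(M_\Omega)\ .
\ee
\end{prop}
\begin{proof}
Poisson summation over $k$ gives $(\det Y)^{n/2}\Theta_{\rm Nar}(\Omega)=(\vol L)^g\,\Theta(M_\Omega\otimes L)$. Now apply Theorem~\ref{thm:sparse} at genus $2g$.
\end{proof}

At genus one, $M_\tau$ has covolume one, and its primitive vectors have norms $1/\im\sigma\tau$ with $\sigma\in SL(2,\Z)$. Thus
\be\label{torus}
\Phi(M_\tau)=\max\Big(0,\ \frac12\log\max_\sigma\im\sigma\tau\Big)\ .
\ee
For $\tau=iy$ this says that $\frac1n\log\Theta_{\rm Nar}\to\max(0,-\log y)$, which is the free energy of a sparse Narain theory found in \cite{DS}.

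We can compare (\ref{torus}) with the ensemble average. There the same quantity is the Eisenstein series $\sum_\sigma(\im\sigma\tau)^{n/2}$ \cite{ACHT,MW}, whose exponent is the second entry in (\ref{torus}). The two agree except on the curvilinear triangles around the images of $e^{2\pi i/3}$, where every image of $\tau$ has imaginary part less than one. In these triangles our theories have an additional phase. Sparseness on the imaginary axis therefore does not imply the full phase diagram of the ensemble.

Finally, let us turn on a real angular potential. We put $\beta_{L,R}=2\pi y_{L,R}$ and consider
\be
\Theta(y_L,y_R)=\sum_xe^{-\pi(y_Lx_L^2+y_Rx_R^2)}\ ,
\ee
where $x_L,x_R$ are the left and right moving parts of a vector in the Narain lattice. The theories above do not have the gravitational phase diagram here. They contain the purely right moving sublattice $\sqrt2L$, which gives a positive free energy for $y_R<1/2$ no matter how large $y_L$ is.

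We can remove this phase with a different seed lattice. Let $\zeta=e^{2\pi i/12}$ and $\Gamma_{12}=\Z[\zeta]$. For $x\in\Gamma_{12}$ write $x\bar x=a+b\sqrt3$ with $a,b\in\Z$, and put
\be
x_L^2=\frac{a+b\sqrt3}{\sqrt3}\ ,\qquad x_R^2=\frac{a-b\sqrt3}{\sqrt3}\ .
\ee
These are the squared moduli of two complex embeddings, divided by $\sqrt3$. In the basis $1,\zeta,\zeta^2,\zeta^3$, the Gram matrix of $x_L^2-x_R^2=2b$ has ones next to the diagonal and zeros elsewhere. Its determinant is $1$, so $\Gamma_{12}$ is even and self-dual of signature $(2,2)$.

\begin{prop}\label{prop:rot}
The Narain theories $\Lambda(\Gamma_{12})$, of central charge $2n$, satisfy
\be
\frac1{2n}\log\Theta(y_L,y_R)\to\max\Big(0,\ -\frac12\log(y_Ly_R)\Big)\qquad\textrm{for all }y_L,y_R>0\ .
\ee
They thus have exactly two phases, separated by the curve $\beta_L\beta_R=4\pi^2$.
\end{prop}
\begin{proof}
Give $\Gamma_{12}$ the metric $y_Lx_L^2+y_Rx_R^2$, for which its covolume is $y_Ly_R$. Multiplication by $\zeta$ is an isometry, and its characteristic polynomial is irreducible over $\mathbb Q$. The only invariant primitive sublattices are therefore $0$ and $\Gamma_{12}$. Lemma~\ref{lem:Phi} gives $\Phi(\Gamma_{12})=\max(0,-\log(y_Ly_R))$, and the claim is (\ref{Lambda}) with $M=\Z$.
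\end{proof}

\begin{thebibliography}{99}

\bibitem{HKS} T.~Hartman, C.~A.~Keller and B.~Stoica, ``Universal spectrum of 2d conformal field theory in the large $c$ limit,'' JHEP 09 (2014) 118, arXiv:1405.5137.

\bibitem{DPQ} I.~Dey, S.~Pal and J.~Qiao, ``A universal inequality on the unitary 2D CFT partition function,'' JHEP 07 (2025) 163, arXiv:2410.18174.

\bibitem{BKZ} A.~Belin, C.~A.~Keller and I.~G.~Zadeh, ``Genus two partition functions and R\'enyi entropies of large $c$ CFTs,'' arXiv:1704.08250.

\bibitem{DS} A.~Dymarsky and A.~Shapere, ``Comments on the holographic description of Narain theories,'' JHEP 10 (2021) 197, arXiv:2012.15830.

\bibitem{ACHT} N.~Afkhami-Jeddi, H.~Cohn, T.~Hartman and A.~Tajdini, ``Free partition functions and an averaged holographic duality,'' arXiv:2006.04839.

\bibitem{MW} A.~Maloney and E.~Witten, ``Averaging over Narain moduli space,'' arXiv:2006.04855.

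\bibitem{KR} C.~A.~Keller and A.~W.~Roberts, ``Sparse modular forms, lattices, and codes,'' arXiv preprint (November 2025), version 2.

\bibitem{Sam} A.~Samorodnitsky, ``An improved bound on $\ell_q$ norms of noisy functions,'' arXiv:2010.02721.

\bibitem{AHO} O.~Abawonse, J.~H\k{a}z{\l}a and R.~O'Donnell, ``Generalized Samorodnitsky noisy function inequalities, with applications to error-correcting codes,'' arXiv:2508.06940.

\bibitem{HKM} J.~Henriksson, A.~Kakkar and B.~McPeak, ``Classical codes and chiral CFTs at higher genus,'' JHEP 05 (2022) 159, arXiv:2112.05168.

\bibitem{SDS} M.~Shi, X.~Dai and P.~Sol\'e, ``Gaussian mass inequalities for lattices,'' arXiv:2611.19749.

\bibitem{Kud} S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D.~Pfister, E.~\c{S}a\c{s}o\u{g}lu and R.~Urbanke, ``Reed-Muller codes achieve capacity on erasure channels,'' arXiv:1601.04689.

\bibitem{RP} G.~Reeves and H.~D.~Pfister, ``Reed-Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity,'' arXiv:2110.14631; H.~D.~Pfister and G.~Reeves, ``From symmetry to capacity: nested codes on binary memoryless symmetric channels,'' arXiv:2504.15394.

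\bibitem{RP2} G.~Reeves and H.~D.~Pfister, ``Achieving capacity on non-binary channels with generalized Reed-Muller codes,'' IEEE International Symposium on Information Theory (2023).

\bibitem{AS} E.~Abbe and C.~Sandon, ``A proof that Reed-Muller codes achieve Shannon capacity on symmetric channels,'' arXiv:2304.02509.

\bibitem{Tal} M.~Talagrand, \emph{Mean Field Models for Spin Glasses}, Springer, 2011.

\bibitem{RS} O.~Regev and N.~Stephens-Davidowitz, ``An inequality for Gaussians on lattices,'' arXiv:1502.04796.

\bibitem{Gra} D.~R.~Grayson, ``Reduction theory using semistability,'' Comment. Math. Helv. 59 (1984) 600--634.

\bibitem{ES} B.~Efron and C.~Stein, ``The jackknife estimate of variance,'' Ann. Statist. 9 (1981) 586--596.

\bibitem{DGM} P.~Delsarte, J.-M.~Goethals and F.~J.~MacWilliams, ``On generalized Reed-Muller codes and their relatives,'' Information and Control 16 (1970) 403--442.

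\end{thebibliography}

\end{document}
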